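# On noncommutative resolutions of quotient singularities in arbitrary characteristic

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let a connected reductive group act linearly on a polynomial ring which has a good filtration. We show that the Špenko–Van den Bergh noncommutative (crepant) resolutions of the invariant ring exist in every characteristic, once irreducible representations are replaced by tilting modules. The main step is a duality theorem for modules of covariants. It yields crepant resolutions of Pfaffian varieties of odd size, and the Cohen–Macaulay property of trace rings of generic matrices, with no condition on the characteristic.

## 1. Introduction

We work over an algebraically closed field $k$ of any characteristic. Let $R$ be a normal affine domain. A *noncommutative resolution* (NCR) of $R$ is an algebra $\Lambda=\operatorname{End}_R(M)$ of finite global dimension, where $M\ne0$ is a finitely generated reflexive module. It is *crepant* (an NCCR) if $R$ is Gorenstein and $\Lambda$ is a maximal Cohen–Macaulay (MCM) $R$-module [V3]. For a *twisted* NCCR, the condition $\Lambda=\operatorname{End}_R(M)$ is weakened: $\Lambda$ is only required to be Azumaya in codimension one.

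Our rings come from a representation $W$ of a connected reductive group $G$. Put $S=k[W]$ and $R=S^G$. For a finite-dimensional $G$-module $U$ put
$$M(U)=(U\otimes S)^G,\qquad \Lambda(U)=(\operatorname{End}(U)\otimes S)^G .$$
Fix a central subgroup scheme $A$ acting trivially on $W$ (often $A=1$), and let $\bar G=G/A$. We call $W$ *generic* if it has a $G$-stable open subset $W^\circ$, with complement of codimension at least two, whose points have closed orbits and trivial stabilizer schemes in $\bar G$.

Let $T$ be a maximal torus, $\mathcal W$ the Weyl group, and $\rho$ half the sum of the positive roots. Let $\beta_1,\dots,\beta_N$ be the weights of $W^*$, and put
$$\Sigma=\Big\{\sum a_i\beta_i : -1\le a_i\le 0\Big\}\subset X(T)_{\mathbb R}.$$
Write $\Sigma^\circ$ for its relative interior. We say that $W$ is *unimodular* if $\sum\beta_i=0$, and *quasi-symmetric* if the $\beta_i$ on each line through the origin sum to zero. A dominant weight $\chi$ is *strongly critical* if $\chi+2\rho\in\Sigma^\circ$. Given a $\mathcal W$-invariant $\delta\in X(T)_{\mathbb R}$ and a character $\xi$ of $A$, the set
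$$\pi=\{\chi\in X(T)_+ : \chi|_A=\xi,\ \ \chi+\rho\in\delta+\tfrac12\Sigma\}$$
is called a *window*. It is *regular* if it is non-empty and $\chi+\rho\in\delta+\frac12\Sigma^\circ$ for all $\chi\in\pi$.

**Theorem 1.1** (Van den Bergh [V2], Špenko–Van den Bergh [SV]). *Suppose that $\operatorname{char}k=0$ and that $W$ is generic. Write $L(\chi)$ for the simple module of highest weight $\chi$.*

1. *The ring $R$ has an NCR.*
2. *If $W$ is unimodular and $\chi$ is a strongly critical weight of $\bar G$, then $M(L(\chi))$ is MCM.*
3. *If $W$ is quasi-symmetric and $\pi$ is a regular window, then $\Lambda(\bigoplus_{\chi\in\pi}L(\chi))$ is a twisted NCCR.*

We have stated (3) in the form used by Halpern-Leistner and Sam [HS], who identified the derived category of this algebra with those of the generic GIT quotients of $W$.

The proofs use complete reducibility and Bott's theorem. Apart from tori, the results known to us in a given positive characteristic concern particular families. These are the generic determinantal varieties [BLV2], and the cone over $\operatorname{Gr}(2,n)$ in characteristic at least $\max(n-2,3)$ [RSV]. Moreover, the obvious reformulation of Theorem 1.1 in terms of Schur modules is false.

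**Example 1.2.** Let $\operatorname{char}k=2$, $G=\mathrm{SL}(V)$ with $\dim V=2$, and $W=V^n$ with $n\ge5$. The highest weight of $U=\operatorname{Sym}^2V$ is strongly critical. The sequence $0\to U^*\to V\otimes V\to k\to0$ does not split, so $H^1(G,U^*\otimes S)\ne0$. By Theorem 1.4 below this group is $\operatorname{Ext}^1_R(M(U),R)$. Hence $M(U)$ is not Cohen–Macaulay.

The same extension prevents Kapranov's bundle on a Grassmannian from being tilting. Buchweitz, Leuschke and Van den Bergh [BLV1] removed this obstruction by using tilting modules, Kempf vanishing and generalized Schur algebras in place of simple modules, Bott's theorem and semisimplicity. We apply their idea to quotient singularities, under the following standing hypothesis.

> **(GF)** The $G$-module $S$ has a good filtration.

This is automatic in characteristic zero, and it holds in the classical situations of §7. Hashimoto [Ha] showed that it makes $R$ strongly $F$-regular in positive characteristic. We claim nothing when it fails.

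A *tilting module of type $\pi$* is a tilting module whose indecomposable summands have precisely the highest weights in the set $\pi$.

**Theorem 1.3.** *There is a finite set $\pi\ni0$ of dominant weights of $\bar G$ such that $\Lambda(U)$ has finite global dimension for $U$ tilting of type $\pi$. If $W$ is generic, then $\Lambda(U)$ is an NCR of $R$.*

Crepancy lies deeper. It will come from the following duality.

**Theorem 1.4.** *Let $W$ be generic and unimodular. Let $U\neq0$ be a finite-dimensional $\bar G$-module whose dominant weights are all strongly critical. Then $R$ is Gorenstein and*
$$\mathrm{RHom}_R\big(R\Gamma(G,U\otimes S),R\big)\cong R\Gamma(G,U^*\otimes S).$$
*In particular, $M(U)$ is MCM if $U$ is a tilting module.*

Here $R\Gamma(G,-)$ denotes rational cohomology. Our main result is the following.

**Theorem 1.5.** *Let $W$ be generic and quasi-symmetric, let $\pi$ be a regular window, and let $U$ be tilting of type $\pi$.*

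1. *The algebra $\Lambda(U)$ is a twisted NCCR of $R$. If $\xi=0$, it is an NCCR.*
2. *Suppose that $A=1$, and let $\theta$ be a character such that the $\theta$-semistable points of $W$ have trivial stabilizer schemes. Then $U$ descends to a tilting bundle on the crepant resolution $W^{ss}(\theta)/G$, with endomorphism ring $\Lambda(U)$. In particular, all these resolutions are derived equivalent.*

Let $B_{t,r}$ be the set of partitions with at most $t$ rows and $r$ columns. For a partition $\alpha$ with transpose $\alpha'$, put $\bigwedge^{\alpha'}V=\bigotimes_j\bigwedge^{\alpha'_j}V$.

**Corollary 1.6** (see §7).

1. *The homogeneous coordinate ring of every Grassmannian has an NCR.*
2. *For $n>2t$, the variety of alternating $n\times n$ matrices of rank at most $2t$ has an NCR. For $n$ odd it has the NCCR $\Lambda\big(\bigoplus_{\alpha\in B_{t,r}}\bigwedge^{\alpha'}V\big)$, where $G=\mathrm{Sp}(V)$, $\dim V=2t$, $W=V^n$ and $r=\frac{n-1}2-t$.*
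3. *If $\operatorname{char}k\ne2$ and $n-h$ is positive and odd, the variety of symmetric $n\times n$ matrices of rank at most $h$ has an NCCR.*
4. *Let $m,n\ge2$ and $(m,n)\ne(2,2)$. The trace ring of $m$ generic $n\times n$ matrices is Cohen–Macaulay, and its centre has a twisted NCCR.*

In characteristic zero these statements are due to [SV] and, for trace rings, to [V1].

The proof of Theorem 1.3 adapts the Koszul complex argument of [SV]. For Theorem 1.4 we do not follow [V2]. We apply Grothendieck duality on a GIT quotient of $W\times G/B$, an auxiliary space which goes back to Seshadri [Se]. To compute cohomology there we use Teleman's weight argument [Te]. That argument requires the unstable strata to be separably parametrized by homogeneous bundles over flag varieties, which can fail in positive characteristic. The main new point, Proposition 5.1, is that (GF) forces separability. Its proof also uses tilting modules.

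## 2. Some preliminaries on representation theory

We follow the conventions of [J]. The Borel subgroup $B\supset T$ has the negative roots. For dominant $\chi$ we write $\nabla(\chi)=\operatorname{ind}_B^G\chi$ for the induced module and $\Delta(\chi)$ for the Weyl module. Fix a rational $\mathcal W$-invariant inner product on $X(T)_{\mathbb R}$, and use it to identify weights with cocharacters.

We often use the following elementary fact. If $x,x'$ are dominant and $x'-x$ is a non-negative combination of positive roots, then $x$ lies in the convex hull of $\mathcal Wx'$.

Kempf's theorem says that $R\operatorname{ind}_B^G\chi=\nabla(\chi)$ for dominant $\chi$. It implies that $H^*(P,M)=H^*(B,M)$ for every parabolic $P\supset B$ and every $P$-module $M$ [J, II.4.5, II.4.7]. The next two lemmas take the place of Bott's theorem.

**Lemma 2.1.** *Let $\lambda\in X(T)_{\mathbb R}$ be dominant. If every weight $\mu$ of a $B$-module $M$ satisfies $\langle\lambda,\mu\rangle>0$, then $H^*(B,M)=0$.*

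*Proof.* If $H^*(B,M)\ne0$, then some weight of $M$ is a sum of negative roots, possibly empty [J, II.4.10]. ∎

**Lemma 2.2.** *If $L(\chi)$ is a composition factor of some $R^i\operatorname{ind}_B^G\mu$, then $\chi+\rho$ lies in the convex hull of $\mathcal W(\mu+\rho)$.*

*Proof.* By the strong linkage principle [J, II.6.13], or by Bott's theorem in characteristic zero, $\chi+\rho$ is below the dominant conjugate of $\mu+\rho$. ∎

A module has a *good filtration* if it is filtered by modules $\nabla(\chi)$. A finite-dimensional module is *tilting* if both it and its dual have good filtrations. A set of dominant weights is *saturated* if it contains every dominant weight below one of its members.

**Theorem 2.3** (Donkin, Mathieu, Ringel; see [J, II.4.13, II.4.21, Chapters A and E] and [Rin]).

1. *If $M$ has a filtration by Weyl modules and $M'$ has a good filtration, then $\operatorname{Ext}_G^{>0}(M,M')=0$.*
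2. *A tensor product of modules with good filtrations has a good filtration.*
3. *For each dominant $\chi$ there is a unique indecomposable tilting module $U(\chi)$ with highest weight $\chi$, and this weight has multiplicity one. There is a surjection $U(\chi)\to\nabla(\chi)$, and an injection $\Delta(\chi)\to U(\chi)$ whose cokernel is filtered by Weyl modules.*
4. *If $\pi$ is finite and saturated and $U$ is tilting of type $\pi$, then $\operatorname{End}_G(U)$ has finite global dimension. Indeed, it is Morita equivalent to the Ringel dual of the generalized Schur algebra of $\pi$.*

In particular, (GF) gives $H^{>0}(G,U\otimes S)=0$ whenever $U$ has a good filtration. By geometric reductivity, $R$ is finitely generated and every $M(U)$ is a finite $R$-module.

**Lemma 2.4.** *Let $W$ be generic, and let $A$ act on $U\neq 0$ through a character. Then $\Lambda(U)$ is Azumaya in codimension one. If the character is trivial, then $M(U)$ is reflexive and $\Lambda(U)=\operatorname{End}_R(M(U))$.*

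*Proof.* The orbits in $W^\circ$ are closed and of maximal dimension. So $W^\circ$ is the preimage of an open subset of $\operatorname{Spec}R$, over which it is a principal $\bar G$-bundle [MFK, Proposition 0.9, Corollary 2.5]. The complement of this open subset contains no divisor, since the preimage of a divisor would contain a divisor of $W$. The assertions follow by descending $\operatorname{End}(U)$ and $U$ along the principal bundle and taking sections. ∎

## 3. Proof of Theorem 1.3

For $I\subset\{1,\dots,N\}$ write $\beta_I=\sum_{i\in I}\beta_i$. Call a compact convex $\mathcal W$-stable set $\Omega\subset X(T)_{\mathbb R}$ *absorbing* if it has the following property. Whenever $z\in\Omega$ maximizes $\langle\lambda,-\rangle$ on $\Omega$, and $\langle\lambda,\beta_i\rangle<0$ for all $i\in I$, we have $z+\beta_I\in\Omega$.

**Lemma 3.1.** *The set $\operatorname{conv}(\mathcal W\rho)+\Sigma$ is absorbing. If $W$ is quasi-symmetric and $\delta$ is $\mathcal W$-invariant, then $\delta+\frac12\Sigma$ is absorbing.*

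*Proof.* In the first case a maximizer has $a_i=-1$ whenever $\langle\lambda,\beta_i\rangle<0$. Adding $\beta_I$ changes some of these coefficients to $0$.

In the second case, for each line $\ell$ spanned by a weight choose a ray of $\ell$ on which $\lambda\le0$. Let $\sigma_\ell$ be the sum of the $\beta_i$ on that ray. Then $\frac12\Sigma=\sum_\ell[-\frac12,\frac12]\sigma_\ell$. A maximizer has coefficient $-\frac12$ at every $\ell$ with $\langle\lambda,\sigma_\ell\rangle<0$. Adding $\beta_I$ raises these coefficients by at most $1$. ∎

**Proposition 3.2.** *Let $\Omega$ be absorbing, and let $U$ be tilting of type $\pi=\{\chi\in X(T)_+:\chi+\rho\in\Omega\}$. Then $\Lambda=\Lambda(U)$ has finite global dimension. The same holds if $\pi$ is replaced by its subset of weights with a given restriction to $A$.*

*Proof.* The last assertion follows from the first, since $\Lambda$ is the product of the algebras belonging to the various characters of $A$.

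The set $\pi$ is finite and saturated. Consider the functor $\Phi=\mathrm{RHom}_G(U,-)$ from complexes of graded $G$-equivariant $S$-modules to complexes of graded right $\Lambda$-modules. By (GF), $\Phi(U\otimes S)=\Lambda$.

We claim that $\Phi(L(\chi)\otimes S)$ is perfect for every dominant $\chi$. Let $f$ be the distance to $\Omega$. It is a convex $\mathcal W$-invariant function. We use induction on $f(\chi+\rho)$ and, for equal values, on the dominance order. Each weight has finitely many predecessors, and all dominant $\chi'<\chi$ are among the predecessors of $\chi$. So it suffices to treat either $U(\chi)$ or $\nabla(\chi)$ in place of $L(\chi)$. If $\chi\in\pi$, then $\Phi(U(\chi)\otimes S)$ is a summand of $\Lambda$.

Suppose that $x=\chi+\rho\notin\Omega$. Let $z$ be the point of $\Omega$ nearest to $x$, and put $\lambda=x-z$. Then $z$ maximizes $\langle\lambda,-\rangle$ on $\Omega$. Comparing $z$ with its reflection in a positive root $\alpha$ gives $\langle\lambda,\alpha\rangle\langle z,\alpha\rangle\ge0$. These two factors have the positive sum $\langle x,\alpha\rangle$, so both are non-negative. Hence $\lambda$ is dominant.

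Let $K\subset W^*$ be the sum of the weight spaces on which $\lambda$ is negative. It is $B$-stable, and we put
$$C=R\operatorname{ind}_B^G(\chi\otimes S/KS).$$
Then $\Phi(C)=R\Gamma(B,U^*\otimes\chi\otimes S/KS)$. The weights of $S/KS$ pair non-negatively with $\lambda$. Every weight $\mu$ of $U$ is below a member of $\pi$, so
$$\langle\lambda,\mu+\rho\rangle\le\langle\lambda,z\rangle<\langle\lambda,\chi+\rho\rangle .$$
Lemma 2.1 therefore gives $\Phi(C)=0$.

The Koszul resolution of $S/KS$ shows that $C$ is an iterated extension of shifts of the objects $R\operatorname{ind}_B^G(\chi+\beta_I)\otimes S$. There is one such object for each $I\subset\{i:\langle\lambda,\beta_i\rangle<0\}$. The empty set contributes $\nabla(\chi)\otimes S$.

For $I\ne\emptyset$, the point $z+\beta_I$ lies in $\Omega$ at distance $|\lambda|$ from $x+\beta_I$. It is not the nearest point, because it does not maximize $\langle\lambda,-\rangle$. Thus $f(x+\beta_I)<f(x)$. By Lemma 2.2, the induction hypothesis applies to all composition factors of the cohomology of $R\operatorname{ind}_B^G(\chi+\beta_I)$. Hence $\Phi(\nabla(\chi)\otimes S)$ is perfect, and the claim is proved.

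Now regard $U$ as an $S$-module through $S\to k$. Its Koszul resolution has terms $\bigwedge^jW^*\otimes U\otimes S$. So $\Phi(U)=\operatorname{End}_G(U)=\Lambda_0$ is a perfect $\Lambda$-module. By Theorem 2.3(4), all simple $\Lambda_0$-modules then have finite projective dimension over $\Lambda$. Since $\Lambda$ is noetherian and non-negatively graded with $\dim\Lambda_0<\infty$, it has finite global dimension. ∎

*Proof of Theorem 1.3.* Apply Proposition 3.2 to $\Omega=\operatorname{conv}(\mathcal W\rho)+\Sigma$ and the trivial character of $A$. Then use Lemma 2.4. ∎

## 4. Reminder on instability

This section is classical; see [He, Ke, Ki, Ne]. In §§4–5 we replace $G$ by $\bar G$.

Let $Q$ be either $B$ or $G$. Let $\varepsilon$ be a regular dominant weight in the first case, and a character of $G$ in the second. Put $Y=W\times G/Q$, and let $\mathcal L$ be the equivariant ample line bundle on $Y$ given by $\varepsilon$. The modules
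$$H_n=H^0(Y,\mathcal L^n)=S\otimes\nabla(n\varepsilon)$$
have good filtrations. They are quotients of $S\otimes\operatorname{Sym}^n\nabla(\varepsilon)$ [J, II.14.20].

Choose coordinates $x_i\in W^*$ of weights $\beta_i$. For $y=(w,b)\in Y$ define a rational polyhedron
$$\Pi(y)=\operatorname{conv}\{\mu:\nabla(\varepsilon)_\mu\text{ does not vanish at }b\}+\sum_{x_i(w)\ne0}\mathbb R_{\ge0}\,\beta_i .$$
Only finitely many polyhedra occur. If a vector of weight $\mu$ in $H_n$ does not vanish at $y$, then $\mu\in n\Pi(y)$.

For $\lambda\in X(T)_{\mathbb R}$ let $P_\lambda$ be the parabolic whose roots are those with $\langle\lambda,\alpha\rangle\le0$. The set
$$Y(\lambda,c)=\{y:\langle\lambda,-\rangle\ge c\text{ on }\Pi(y)\}$$
is the common zero locus of all weight spaces $(H_n)_\mu$ with $n\geq 1$ and $\langle\lambda,\mu\rangle<nc$. It is therefore closed and $P_\lambda$-stable.

Let $D(y)$ be the maximum over $g\in G$ of the distance from $0$ to $\Pi(gy)$. The Hilbert–Mumford criterion says that $D(y)=0$ if and only if $y$ is *semistable*, that is, some element of some $H_n^G$ with $n>0$ does not vanish at $y$. It holds in any characteristic, by [Ke, Theorem 1.4] applied to the affine cone. The same discussion applies to the product of $Y$ with a further polarized flag variety, and then the polyhedra of the factors add.

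Let $\mathcal N$ be the finite set of non-zero dominant vectors which occur as the point of some $\Pi(y)$ nearest to $0$. For $\nu\in\mathcal N$ put
$$Y_\nu=Y(\nu,|\nu|^2),\qquad Y_\nu^\circ=\{y\in Y_\nu:D(y)=|\nu|\},$$
with their reduced structures. For $c>0$ we have $\{D\ge c\}=\bigcup_{|\nu|\ge c}GY_\nu$, which is closed because $G/P_\nu$ is complete. So the sets $\{D\le c\}$ are open, and the unstable locus is $\bigcup_\nu GY_\nu^\circ$.

Fix $\nu\in\mathcal N$ and put $P=P_\nu\supset B$. We view $\nu$ as a rational one-parameter subgroup and speak of $\nu$-weights. Let $W_{\le0}$ be the subspace where the $x_i$ with $\langle\nu,\beta_i\rangle<0$ vanish. For a $P$-orbit $O\subset G/Q$, the smooth variety $W_{\le0}\times O$ is the attracting set, as $t\to\infty$, of a component $F$ of the $\nu$-fixed locus of $Y$.

The limit map $r\colon W_{\le0}\times O\to F$ is affine. The algebra $r_*\mathcal O$ has non-negative $\nu$-weights, and its part of weight zero is $\mathcal O_F$. It follows that $Y_\nu$ is the union of those $W_{\le0}\times O$ for which $\mathcal L|_F$ has weight at least $|\nu|^2$.

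**Lemma 4.1.** *For $y\in Y_\nu^\circ$ there are $n>0$ and a $G$-map $\Delta(n\nu)\to H_n$ which sends the highest weight vector to a section not vanishing at $y$.*

*Proof.* This is the shifting trick of [Ne] and Mumford's appendix to it. For $p\in P$, the polyhedron $\Pi(py)$ lies in the half-space $\langle\nu,-\rangle\ge|\nu|^2$ and has distance at most $|\nu|$ from $0$. Hence $\nu\in\Pi(py)$.

Choose $m>0$ with $m\nu$ integral. Let $v\in\Delta(m\nu)$ be a highest weight vector, and let $\mathcal F\subset\mathbb P(\Delta(m\nu))$ be the orbit of $[v]$. For $p\in P$, the vector $pv$ has a non-zero component of weight $m\nu$. So for the polarization $\mathcal L^m\boxtimes\mathcal O(1)$ on $Y\times\mathcal F$, the polyhedron of $p(y,[v])$ contains $m\nu-m\nu=0$.

Suppose that $(y,[v])$ is unstable. Then some $\lambda$ is positive on the polyhedron of some translate $g(y,[v])$. This condition is unaffected by multiplying $g$ on the left by $P_\lambda$. Since $G=P_\lambda N_G(T)P$, we may assume that $g\in P$, after replacing $\lambda$ by a $\mathcal W$-conjugate. This contradicts the previous paragraph.

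So some invariant in $H_{jm}\otimes H^0(\mathcal F,\mathcal O(j))=H_{jm}\otimes\Delta(jm\nu)^*$ does not vanish at $(y,[v])$. It is the required map, with $n=jm$. ∎

## 5. Separability of the strata and a vanishing theorem

**Proposition 5.1.** *For $\nu\in\mathcal N$ and $P=P_\nu$, the map*
$$G\times_PY_\nu^\circ\longrightarrow\{D\le|\nu|\}$$
*is a closed immersion. The images for distinct $\nu$ are disjoint. Moreover, for each $P$-orbit $O$, the set $Y_\nu^\circ\cap(W\times O)$ is the preimage under $r$ of an open subset of $F$.*

*Proof.* Let $y\in Y^\circ_\nu$, and take $\Delta(n\nu)\to H_n$ as in Lemma 4.1. Let $s$ be the image of the highest weight vector. Since $H_n$ has a good filtration, Theorem 2.3(1) and (3) show that this map extends to the tilting module:
$$\psi\colon U(n\nu)\to H_n .$$
Let $V_\psi\subset Y$ be the $G$-stable open set where the sections in the image of $\psi$ do not all vanish. They define an equivariant morphism
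$$\varphi\colon V_\psi\to\mathbb P(U(n\nu)^*)$$
to the space of lines in $U(n\nu)^*$. All weights of $U(n\nu)$ have length at most $n|\nu|$, so $D\le|\nu|$ on $V_\psi$.

Every weight $\mu\ne n\nu$ of $U(n\nu)$ satisfies $\langle\nu,\mu\rangle<n|\nu|^2$. So the corresponding sections vanish on $Y_\nu$. Therefore
$$Y_\nu\cap V_\psi=Y_\nu\cap\{s\ne0\}\subset Y_\nu^\circ,$$
and $\varphi$ maps this set to the line $\ell$ of weight $-n\nu$.

The orbit map $G/P\to\mathbb P(U(n\nu)^*)$ of $\ell$ is given by the linear system
$$U(n\nu)\twoheadrightarrow\nabla(n\nu)=H^0(G/P,\mathcal L_{n\nu}).$$
This system is complete, and $\mathcal L_{n\nu}$ is very ample on $G/P$ [J, II.8.5]. Hence the orbit map is a closed immersion.

We may therefore regard $G\times_P(Y_\nu\cap V_\psi)$ as a reduced closed subscheme of $\mathbb P(U(n\nu)^*)\times V_\psi$. By equivariance it lies in the graph of $\varphi$. So its projection to $V_\psi$ is a closed immersion. As $y$ varies, the sets $V_\psi$ cover $GY_\nu^\circ$, which is closed in $\{D\le|\nu|\}$. This proves the first assertion.

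Suppose that $gy\in Y^\circ_{\nu'}$. Then $|\nu'|=|\nu|$ and $gy\in V_\psi$. So some weight $\mu$ of $U(n\nu)$ satisfies $\langle\nu',\mu\rangle\ge n|\nu'|^2$. Since $|\mu|\le n|\nu'|$, this forces $\mu=n\nu'$. The only dominant weight of $U(n\nu)$ of length $n|\nu|$ is $n\nu$, so $\nu'=\nu$.

Finally, $Y_\nu^\circ$ is the union of the sets $Y_\nu\cap\{s\ne0\}$. Let $W_{\le0}\times O\subset Y_\nu$. The section $s$ has $\nu$-weight $n|\nu|^2$. Hence its restriction to $W_{\le0}\times O$ is zero if $\mathcal L|_F$ has weight greater than $|\nu|^2$, and is pulled back from $F$ otherwise. This gives the last assertion. ∎

We write $R\Gamma_G(Y,-)=R\Gamma(G,R\Gamma(Y,-))$, and similarly for open subsets.

**Proposition 5.2.** *Let $W$ be unimodular, with weights spanning $X(T)_{\mathbb R}$. Let $U$ be a finite-dimensional $G$-module whose dominant weights are strongly critical. If $\mathcal E$ is one of the bundles $U\otimes\mathcal O_Y$ and $U^*\otimes\omega_{G/Q}$ on $Y$, then*
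$$R\Gamma_G(Y,\mathcal E)\xrightarrow{\ \sim\ }R\Gamma_G(Y^{ss},\mathcal E).$$

*Proof.* Put $Z=Y_\nu^\circ\cap(W\times O)$. By Proposition 5.1, the unstable locus is partitioned by the smooth subvarieties $\mathcal S=G\times_PZ$. Remove them one at a time, by decreasing $|\nu|$ and, for each $\nu$, by increasing $\dim O$. Each is closed at the moment it is removed. So it suffices to show that the equivariant cohomology of $\mathcal E$ with supports in $\mathcal S$ vanishes.

Let $\mathsf N$ be the normal bundle of $\mathcal S$. There is a single non-zero local cohomology sheaf. It has an exhaustive increasing filtration with quotients
$$\mathcal G_j=\mathcal E|_{\mathcal S}\otimes\det\mathsf N\otimes(\operatorname{Sym}^j\mathsf N^*)^*,\qquad j\geq 0 .$$
We have $R\Gamma_G(\mathcal S,\mathcal G_j)=R\Gamma(P,R\Gamma(Z,\mathcal G_j))$. Since $Z$ is the preimage of an open subset of $F$, the $\nu$-weights of $H^*(Z,\mathcal G_j)$ are at least the smallest weight of $\mathcal G_j$ along $Z\cap F$. By Lemma 2.1, it is enough to show that these weights are positive.

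Let $z\in Z\cap F$. Because $\mathcal S$ is immersed, there is an exact sequence
$$0\to\mathfrak g/\mathfrak p\to(T_zY)_{>0}\to\mathsf N_z\to0 ,$$
where the subscript denotes the part of positive $\nu$-weight. So $\mathsf N_z$ has positive weights. The positive $\nu$-weights of $W$ add up to $h=\max_\Sigma\langle\nu,-\rangle$, and those of $\mathfrak g/\mathfrak p$ add up to $\langle\nu,2\rho\rangle$.

Let $a\ge0$ and $-b\le0$ be the sums of the positive and of the negative $\nu$-weights on the tangent space of $G/Q$ at the image of $z$. Then $\omega_{G/Q}$ has weight $b-a$ at $z$. Hence $\det\mathsf N$ and $\omega_{G/Q}\otimes\det\mathsf N$ have the weights
$$h-\langle\nu,2\rho\rangle+a\qquad\text{and}\qquad h-\langle\nu,2\rho\rangle+b .$$

Unimodularity gives $\Sigma=-\Sigma$, so the dominant weights of $U^*$ are strongly critical too. Let $\mu$ be a weight of $U$ or $U^*$, and let $\chi$ be the dominant conjugate of $-\mu$. Then
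$$-\langle\nu,\mu\rangle\le\langle\nu,\chi\rangle<h-\langle\nu,2\rho\rangle .$$
Thus all weights of $\mathcal G_j$ at $z$ are positive. ∎

## 6. Proofs of Theorems 1.4 and 1.5

For the proof of Theorem 1.4 we may replace $G$ by $\bar G$. The $\beta_i$ then span $X(T)_{\mathbb R}$. Take $Q=B$, and choose $\varepsilon$ outside every proper subspace spanned by some of the $\beta_i$. Let
$$q\colon Y^{ss}\to X=\operatorname{Proj}\bigoplus_n H_n^G$$
be the quotient map. The variety $X$ is normal and projective over $\operatorname{Spec}R$.

**Lemma 6.1.** *The fibres of $q$ are orbits of dimension $\dim G$.*

*Proof.* It suffices to show that a point $y$ with closed orbit in $Y^{ss}$ has finite stabilizer. Its orbit is affine, so the reduced identity component of its stabilizer is reductive [Ric]. This group lies in a Borel subgroup, so it is a torus. After translating $y$, we may assume that $y=(w,B/B)$ and that this torus lies in $T$.

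If the torus is non-trivial, then the $\beta_i$ with $x_i(w)\ne0$ span a proper subspace. The subtorus annihilated by these $\beta_i$ fixes $y$. By semistability it acts trivially on the fibre of $\mathcal L$ at $y$. So $\varepsilon$ lies in that proper subspace, contrary to its choice. ∎

For an equivariant vector bundle $\mathcal E$ on $Y$, let $\mathcal M(\mathcal E)$ be the coherent sheaf $(q_*\mathcal E)^G$ on $X$.

**Lemma 6.2.** *Let $\mathcal E=U\otimes\mathcal L_\mu$, where $U$ is any finite-dimensional $G$-module and $\mathcal L_\mu$ is the line bundle of any weight $\mu$. Then $\mathcal M(\mathcal E)$ is an MCM sheaf, and $R\Gamma(X,\mathcal M(\mathcal E))=R\Gamma_G(Y^{ss},\mathcal E)$.*

*Proof.* Let $f\in H_m^G$ with $m>0$. The $G$-module $\Gamma$ of sections of $\mathcal E$ over the affine set $\{f\ne0\}$ is
$$\Gamma=\varinjlim_j\ S\otimes U\otimes\nabla(\mu+jm\varepsilon).$$
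For large $j$, all weights of the $B$-module $U\otimes(\mu+jm\varepsilon)$ are dominant. By Kempf's theorem, its induced module $U\otimes\nabla(\mu+jm\varepsilon)$ then has a good filtration. So (GF) gives $H^{>0}(G,\Gamma)=0$. A Čech covering now yields the second assertion.

Let $\mathfrak m$ be a closed point of the corresponding affine chart of $X$. Localization at invariants commutes with $G$-cohomology, so
$$R\Gamma_{\mathfrak m}(\Gamma^G)=R\Gamma(G,R\Gamma_{\mathfrak m}\Gamma).$$
By Lemma 6.1, $q^{-1}(\mathfrak m)$ has codimension $\dim X$ in the smooth variety $Y^{ss}$. Hence the right-hand side vanishes in degrees below $\dim X$. ∎

*Proof of Theorem 1.4.* By Lemma 6.2, $X$ is Cohen–Macaulay.

At a point of $W^\circ$, no non-trivial one-parameter subgroup has a limit. Hence $W^\circ\times G/B\subset Y^{ss}$. This set is a principal $G$-bundle over a smooth open subset $X^\circ\subset X$. By Lemma 6.1, the complement of $X^\circ$ has codimension at least two.

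The characters $\det W$ and $\det\mathfrak g$ are trivial, so the canonical bundle of $X^\circ$ pulls back to $\omega_{G/B}$. Therefore
$$R\mathcal Hom\big(\mathcal M(U\otimes\mathcal O_Y),\omega_X\big)\cong\mathcal M(U^*\otimes\omega_{G/B}),$$
because both sides are MCM sheaves and they agree on $X^\circ$.

Put $e=\dim G/B$. We have $R\Gamma(G/B,\mathcal O)=k$ and $R\Gamma(G/B,\omega_{G/B})=k[-e]$. So Proposition 5.2 and Lemma 6.2 give $R$-linear isomorphisms
$$R\Gamma(X,\mathcal M(U\otimes\mathcal O_Y))\cong R\Gamma(G,U\otimes S),$$
$$R\Gamma(X,\mathcal M(U^*\otimes\omega_{G/B}))\cong R\Gamma(G,U^*\otimes S)[-e].$$
Let $\omega_R^\bullet$ be the dualizing complex of $R$. Since $\dim X=\dim R+e$, Grothendieck duality for $X\to\operatorname{Spec}R$ reads
$$\mathrm{RHom}_R\big(R\Gamma(G,U\otimes S),\omega_R^\bullet\big)\cong R\Gamma(G,U^*\otimes S)[\dim R].\tag{6.1}$$

The weight $0$ is strongly critical. Indeed, let $\chi$ be a dominant weight of $U$, and let $w_0$ be the longest element of $\mathcal W$. Then $2\rho+\frac12(\chi-w_0\chi)$ is a dominant point of $\Sigma^\circ$, and $2\rho$ lies in the convex hull of its orbit. So (6.1) applies to the trivial module and gives $\omega_R^\bullet\cong R[\dim R]$. This proves that $R$ is Gorenstein, and it proves the asserted duality.

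If $U$ is tilting, both cohomology complexes are concentrated in degree zero. Then $\operatorname{Ext}^{>0}_R(M(U),R)=0$, so $M(U)$ is MCM. ∎

*Proof of Theorem 1.5.* (1) The global dimension is finite by Lemma 3.1 and Proposition 3.2.

The module $\operatorname{End}(U)$ is a tilting $\bar G$-module. Each of its weights is below $\chi_1-w_0\chi_2$ for some $\chi_1,\chi_2\in\pi$. Since the window is regular,
$$\chi_1-w_0\chi_2+2\rho=(\chi_1+\rho)-w_0(\chi_2+\rho)\in(\delta+\tfrac12\Sigma^\circ)+(-\delta+\tfrac12\Sigma^\circ)=\Sigma^\circ .$$
So all dominant weights of $\operatorname{End}(U)$ are strongly critical. By Theorem 1.4, $R$ is Gorenstein and $\Lambda(U)=M(\operatorname{End}U)$ is MCM. Lemma 2.4 completes the proof of (1).

(2) The quotient $X_\theta=W^{ss}(\theta)/G$ is smooth, projective over $\operatorname{Spec}R$, and has trivial canonical bundle. It contains $W^\circ/G$, so it is a crepant resolution. Let $\mathcal U$ be the descended bundle. Proposition 5.2, with $Q=G$, gives
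$$\mathrm{RHom}(\mathcal U,\mathcal U)=R\Gamma(G,\operatorname{End}(U)\otimes S)=\Lambda(U).$$

Generation follows by the argument of [BKR]. As $\Lambda(U)$ has finite global dimension, $-\otimes^L_{\Lambda(U)}\mathcal U$ embeds $D^b(\operatorname{mod}\Lambda(U))$ in $D^b(\operatorname{coh}X_\theta)$, with right adjoint $\mathrm{RHom}(\mathcal U,-)$. If $\mathrm{RHom}(\mathcal U,E)=0$, then Grothendieck duality gives
$$\mathrm{RHom}(E,\mathcal U)\cong\mathrm{RHom}_R(\mathrm{RHom}(\mathcal U,E),R)=0 .$$
So the image is a non-zero orthogonal direct summand of $D^b(\operatorname{coh}X_\theta)$. This category is indecomposable because $X_\theta$ is connected. Hence $\mathcal U$ generates it. ∎

## 7. The classical rings of invariants

We now prove Corollary 1.6. The descriptions of the invariant rings in arbitrary characteristic are those of [DP] and [Do1].

First we check (GF). For $\mathrm{SL}(V)$ and $\mathrm{Sp}(V)$, the modules $\operatorname{Sym}^jV^*$ are induced modules. For $\mathrm{SO}(V)$ with $\dim V\ge3$ and $\operatorname{char}k\neq2$, they are filtered by the spaces of sections of the bundles $\mathcal O(i)$ on the quadric, which are induced modules. For $\dim V\leq 2$ the group $\mathrm{SO}(V)$ is a torus. For $\mathrm{GL}(V)$, the Cauchy filtration of $k[\operatorname{End}V]$ has quotients which are tensor products of two induced modules. By Theorem 2.3(2), (GF) holds for all sums of copies of these representations.

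Next, let $G$ be one of $\mathrm{SL}(V)$, $\mathrm{Sp}(V)$, $\mathrm{SO}(V)$, and let $W=V^n=\operatorname{Hom}(k^n,V)$ with $n>\dim V$. The surjective maps have closed orbits and trivial stabilizers. Their complement has codimension $n-\dim V+1\geq 2$. So $W$ is generic, and Theorem 1.3 gives part (1) and the first statement of part (2).

**Example 7.1** (Pfaffian varieties). Let $G=\mathrm{Sp}(V)$ with $\dim V=2t$, and let $n>2t$ be odd. Then $W=V^n$ is quasi-symmetric, $\frac12\Sigma=[-\frac n2,\frac n2]^t$, and $\rho=(t,\dots,1)$. Since $n/2$ is not an integer, the window for $\delta=0$ is regular. It equals $B_{t,r}$ with $r=\frac{n-1}2-t$.

The modules $\bigwedge^iV$ are self-dual and have good filtrations [Do2, Appendix A]. So $\bigwedge^{\alpha'}V$ is tilting. For $\alpha\in B_{t,r}$ it has highest weight $\alpha$, and all its weights lie in $[-r,r]^t$. Thus $\bigoplus_{\alpha\in B_{t,r}}\bigwedge^{\alpha'}V$ has type $B_{t,r}$, and Theorem 1.5 gives the rest of part (2).

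This module is the symplectic counterpart of the tilting bundle of [BLV1]. For $t=1$, $n=7$ and characteristic two, Example 1.2 shows that its summand $V\otimes V$ cannot be replaced by $\operatorname{Sym}^2V$.

**Example 7.2** (symmetric matrices). Let $\operatorname{char}k\ne2$ and $G=\mathrm{SO}(V)$, with $\dim V=h$ and $n-h$ positive and odd. For $W=V^n$ we have $\frac12\Sigma=[-\frac n2,\frac n2]^{\lfloor h/2\rfloor}$. The entries of $\chi+\rho$ lie in $\frac h2+\mathbb Z$. So the window $\pi$ for $\delta=0$ is regular, and it contains $0$.

Inducing a tilting module of type $\pi$ to $\mathrm O(V)$ gives an $\mathrm O(V)$-module $U$ whose restriction to $G$ is again tilting of type $\pi$. Let $\Gamma=\mathrm O(V)/G$. The coordinate ring of our variety is $R^\Gamma$. It is Cohen–Macaulay, being a direct summand of the finite extension $R$. It is Gorenstein because $\det W\otimes\det\mathfrak g=\det^{\,n+h-1}$ is a trivial character of $\mathrm O(V)$.

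The group $\mathrm O(V)$ acts freely on the surjective maps. So, as in Lemma 2.4,
$$\operatorname{End}_{R^\Gamma}\big((U\otimes k\Gamma\otimes S)^{\mathrm O(V)}\big)=(\Lambda(U)\otimes\operatorname{End}k\Gamma)^\Gamma\cong\Lambda(U)\rtimes\Gamma .$$
As $|\Gamma|=2$ is invertible, Theorem 1.5 shows that this algebra is MCM and has finite global dimension. This proves part (3).

**Example 7.3** (trace rings). Let $G=\mathrm{GL}(V)$ with $\dim V=n$, let $A$ be its centre, and let $W=\operatorname{End}(V)^m$. The trace ring is $\Lambda(V)$, and its centre is $R$. The tuples preserving a subspace of dimension $a$ form a subset of codimension at least $(m-1)a(n-a)$. This is at least $2$ for $0<a<n$. The remaining tuples generate $\operatorname{End}(V)$, so $W$ is generic. It is also quasi-symmetric.

A dominant $x$ with $\sum x_i=0$ lies in $\Sigma$ if and only if
$$x_1+\dots+x_a\le m\,a(n-a)\qquad(0<a<n),$$
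and it lies in $\Sigma^\circ$ if and only if these inequalities are strict. For $x=(1,0,\dots,0,-1)+2\rho$ the left side is $1+a(n-a)$, so they are strict. By Theorem 1.4, applied to the tilting module $V\otimes V^*$, the trace ring is Cohen–Macaulay.

Finally put $c=1+(m-1)n(n-1)/2$ and $\delta=\frac cn(1,\dots,1)$, and let $\xi$ be the character $z\mapsto z^c$ of $A$. The window consists of the dominant $\chi$ with $\sum\chi_i=c$ and
$$\chi_1+\dots+\chi_a\le\frac{ac}n+\frac{(m-1)a(n-a)}2\qquad(0<a<n).$$
The right side is congruent to $a/n$ modulo $\mathbb Z$, so equality never holds. The weight of degree $c$ whose entries differ by at most one satisfies these inequalities, since its partial sums are at most $ac/n+a(n-a)/n$. Hence the window is regular, and Theorem 1.5 completes the proof of part (4).
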